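\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}

\title[Local limits of expansive GW trees]{A short proof of the local
convergence of expansive Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau_n$ be a super-critical Galton-Watson tree, with finite
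offspring mean, conditioned to have $a_n$ individuals in generation
$n$. Abraham and Delmas found the local limit of $\tau_n$ in the low and
moderate regimes, and in the high regime for bounded or geometric
offspring. We give a short proof of their theorem under the same
hypotheses. It uses no sharp large deviation asymptotics. We compare
instead the process started from one ancestor with the process started
from several, and rough bounds suffice for this. The local limit theorem
from which these bounds come is proved as well.
\end{abstract}

\maketitle

\section{Introduction}

Kesten \cite{k} showed that a critical or sub-critical Galton-Watson
(GW) tree conditioned to reach a large height converges locally to a
tree with one infinite spine. Many other conditionings produce either
this tree or a tree with a vertex of infinite degree, see Janson
\cite{j} and Abraham and Delmas \cite{ad14}. Further limits appear when
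one prescribes the size of a distant generation. They were found by
Abraham, Bouaziz and Delmas \cite{abd} for geometric offspring, and by
Abraham and Delmas \cite{ad} for general super-critical offspring. Our
purpose is to give a simpler proof of the main theorem of \cite{ad}.

\subsection{The main result}

Throughout, $p$ is a non-degenerate offspring distribution with mean
$\mu\in(1,+\infty)$ and generating function $f$. The infimum and the
supremum of its support are $\fa<\fb\le+\infty$. We call $p$ geometric
if $p(0)=1-\eta$ and $p(k)=\eta q(1-q)^{k-1}$ for $k\ge1$, where
$0<q<\eta\le1$. Let $\tau$ be the associated GW tree, $Z_n$ the size of
its generation $n$, and $\fc\in[0,1)$ its extinction probability.

Fix $s_0\in(\fc,1)$ and define $s_n\in(\fc,1)$ by $f(s_{n+1})=s_n$. The
Seneta-Heyde norming is $c_n=-1/\log(s_n)$. We quote two classical
theorems, both of which are needed to state the result.
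\begin{itemize}
\item The sequence $W_n=Z_n/c_n$ converges a.s.\ to a finite limit $W$,
  and $\P(W=0)=\fc$ (Seneta \cite{s}, Heyde \cite{h}).
\item On $(0,+\infty)$, the law of $W$ has a continuous positive density
  $w$ (see \cite{d,ds} or \cite[Chapter 3]{ah}).
\end{itemize}
Apart from elementary properties of $f$, no other result on GW processes
is assumed.

\begin{defi}\label{def:limits}
The limiting trees are the following. Their laws are written out in
Section~\ref{sec:limits}.
\begin{itemize}
\item If $\fa=0$, then $\tau^{0,0}$ is $\tau$ conditioned on extinction,
  and $\tau^0$ is the Kesten tree of $\tau^{0,0}$. If $\fa\ge1$, then
  $\tau^0$ is the regular $\fa$-ary tree.
\item For $\theta\in(0,+\infty)$, $\tau^\theta$ is $\tau$ conditioned on
  $\{W=\theta\}$.
\item If $\fb<\infty$, then $\tau^\infty$ is the regular $\fb$-ary
  tree. If $p$ is geometric, then $\tau^\infty$ is the inhomogeneous GW
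  tree \eqref{eq:tinf}, whose root has infinite degree.
\end{itemize}
\end{defi}

\begin{theo}[Abraham and Delmas \cite{ad}]\label{theo:main}
Let $(a_n,n\ge1)$ be integers with $\P(Z_n=a_n)>0$, and let $\tau_n$ be
$\tau$ conditioned on $\{Z_n=a_n\}$. Then $\tau_n$ converges locally in
distribution in each of the following cases.
\begin{itemize}
\item \textbf{Extinction case:} $a_n=0$ for $n$ large (which forces
  $\fc>0$). The limit is $\tau^{0,0}$.
\item \textbf{Low regime:} $a_n>0$ and $a_n/c_n\to0$. The limit is
  $\tau^0$.
\item \textbf{Moderate regime:} $a_n/c_n\to\theta\in(0,+\infty)$. The
  limit is $\tau^\theta$.
\item \textbf{High regime:} $a_n/c_n\to+\infty$, and either $\fb<\infty$
  or $p$ is geometric. The limit is $\tau^\infty$.
\end{itemize}
\end{theo}

\subsection{One ancestor against several}

The hardest parts of \cite{ad} are the high regime in the Harris case
($\fb<\infty$) and the low regime in the B\"ottcher case ($\fa\ge2$).
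There, an equivalent of the probability that $k$ ancestors have $a_n$
descendants is obtained by a saddle point analysis of the B\"ottcher
function, extending Flajolet and Odlyzko \cite{fo} and Fleischmann and
Wachtel \cite{fw09}. The low regime in the Schr\"oder case ($\fa\le1$)
is deduced from the asymptotics of Papangelou \cite{p}, Biggins and
Bingham \cite{bb}, and Fleischmann and Wachtel \cite{fw07}.

We use none of these results. In the Harris case, one missing individual
in generation $h$ causes $\fb^D$ missing individuals $D$ generations
later. It is therefore enough to rule out a deficit of $D$ or more in
each fixed generation, and \emph{we are free to take $D$ as large as we
wish}. This reduces to showing that a very large progeny is much less
likely for one ancestor than for $d\ge D$ ancestors. Bounds with poor
constants in the exponent are sufficient, since $D$ is chosen after
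these constants. The B\"ottcher case is the mirror image. In the
Schr\"oder case, bounds up to a constant factor show that a single
ancestor produces the whole of generation $n$, and the exact limit then
follows from the branching property.

\subsection{Link with earlier work}

The reduction just described seems to be new for this problem, but the
tools are not. Lemma~\ref{lem:local}(i) is the local limit theorem of
Dubuc and Seneta \cite{ds}. Our proof of it follows the classical method
of inverting the derivative of the characteristic function, one range of
frequencies at a time; see \cite{an,ds}, and \cite{ad} for a version
with exponential weights. Lemma~\ref{lem:local}(ii) is a variant of
\cite[Theorem II.4.2]{an}. Cutting the tree at the generation from which
typical growth leads to the target is done in \cite{fw07,fw09,ad}, and
\cite{fw07} contains logarithmic bounds in the B\"ottcher case. Forcing
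extreme branching up to that generation is the branching tree heuristic
of M\"orters and Ortgiese \cite{mo}. The regular $\fa$-ary tree also
arises from conditioning on a small value of $W$, see Berestycki,
Gantert, M\"orters and Sidorova \cite{bgms}. In the geometric case we
use the lack of memory as in \cite{abd}, but at height $n$ rather than
at a fixed height, which removes the error terms.

\subsection{Organization of the paper}

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:limits}
gives the laws of the limits. Theorem~\ref{theo:main} is proved in
Section~\ref{sec:cv}. The estimates used there are established in
Section~\ref{sec:anc}, which does not depend on the rest of the proof.

\section{Notations}\label{sec:not}

\subsection{Trees and their convergence}

Trees are rooted and ordered. We write $k_u(\bt)$ for the number of
children of the vertex $u$ in the tree $\bt$ (set to $-1$ if
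$u\notin\bt$), $|u|$ for its height, and $z_h(\bt)$ for the number of
vertices at height $h$. Local convergence means convergence of each
$k_u$ in $\{-1\}\cup\N\cup\{\infty\}$. The tree $r_h(\bt)$ consists of
the vertices of height at most $h$. The tree $r_{h,k}(\bt)$ is obtained
from it by keeping only the first $k$ subtrees of the root.

Let $T$ be a random tree with finite degrees. By Scheff\'e's lemma,
random trees $T_n$ converge to $T$ in distribution as soon as
$\P(r_h(T_n)=\bt)\to\P(r_h(T)=\bt)$ for all $h\ge1$ and all finite
$\bt$. If the root is the only vertex of infinite degree in $T$, it
suffices that $r_{h,k}(T_n)$ converge in law to $r_{h,k}(T)$ for all
$h,k\ge1$.

\subsection{Galton-Watson trees}

Let $f_n$ be the $n$-th iterate of $f$ and $\fm=f'(\fc)<1$. Recall that
$f_n(s)\to\fc$ for $s\in[0,1)$. The sequence $s_n$ increases to $1$, and
$f(s)\ge s^\mu$ by Jensen's inequality. Hence:
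\[
c_n<c_{n+1}\le\mu c_n\quad\text{and}\quad c_{n+1}/c_n\to\mu .
\]

Under $\P_k$ the process starts from $k\ge0$ ancestors. We set
\[
P_n^k(b)=\P_k(Z_n=b)\quad\text{and}\quad P_n=P_n^1 .
\]
Thus $P_n^k$ is the $k$-th convolution power of $P_n$, and for
$0\le j\le n$:
\begin{equation}\label{eq:markov}
P_n^d(b)=\sum_{k\ge0}\P_d(Z_{n-j}=k)\,P_j^k(b).
\end{equation}
For $h\le n$ and a finite tree $\bt$ with $z_h(\bt)=k$, the branching
property gives:
\begin{equation}\label{eq:H}
\P(r_h(\tau_n)=\bt)=H_n(h,k)\,\P(r_h(\tau)=\bt),
\quad\text{where}\quad
H_n(h,k)=\frac{P_{n-h}^k(a_n)}{P_n(a_n)}.
\end{equation}
In particular $\P(z_h(\tau_n)=k)=H_n(h,k)\P(Z_h=k)\le1$.

Let $L$ be the greatest common divisor of $\{k-\fa;\,p(k)>0\}$.
\emph{All congruences are modulo $L$.} Every offspring number is
congruent to $\fa$, so $Z_n\equiv k\fa^n$ under $\P_k$.

Under $\P_k$, the density of $W$ on $(0,+\infty)$ is the continuous
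function $w_k=\sum_{i=1}^k\binom ki\fc^{k-i}w^{*i}$. We write
$x_n\asymp y_n$ if $x_n/y_n$ stays between two positive constants. The
letter $C$ denotes a finite constant which may change from line to line.

\section{The limiting trees}\label{sec:limits}

Let $\bt$ be a finite tree and $k=z_h(\bt)$. Assume first $\fa=0$. The
tree $\tau^{0,0}$ is the GW tree with offspring distribution
$\fp(i)=\fc^{i-1}p(i)$, whose mean is $\fm$, and:
\begin{equation}\label{eq:t00}
\P(r_h(\tau^{0,0})=\bt)=\fc^{k-1}\,\P(r_h(\tau)=\bt).
\end{equation}
In the Kesten tree, a vertex of the spine has $i$ children with
probability $i\fp(i)/\fm$, and a uniformly chosen child continues the
spine. The other vertices reproduce according to $\fp$. Each of the $k$
positions of the spine at height $h$ contributes
$\fm^{-h}\P(r_h(\tau^{0,0})=\bt)$, so that:
\begin{equation}\label{eq:t0}
\P(r_h(\tau^0)=\bt)=k\fc^{k-1}\fm^{-h}\,\P(r_h(\tau)=\bt).
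\end{equation}
With $0^0=1$, this also holds for $\fa=1$, where $\fc=0$ and $\fm=p(1)$.

Now let $\fa$ be arbitrary. Given $r_h(\tau)=\bt$, the variable $\mu^hW$
has the law of $W$ under $\P_k$. Bayes' formula gives:
\begin{equation}\label{eq:tq}
\P(r_h(\tau^\theta)=\bt)
=\mu^h\,\frac{w_k(\mu^h\theta)}{w(\theta)}\,\P(r_h(\tau)=\bt).
\end{equation}
This version of the conditional law, continuous in $\theta$, is the one
used in \cite{ad}. The proof of Proposition~\ref{prop:moderate} shows
that it is a probability for every $\theta$.

Finally, let $p$ be geometric. Let $\zeta_1=1/(1-q)$ be the pole of $f$,
and define $\zeta_{h+1}\in(1,\zeta_h)$ by $f(\zeta_{h+1})=\zeta_h$. This
sequence decreases to $1$. The root of $\tau^\infty$ has infinitely many
children. The other vertices reproduce independently, and one at height
$h\ge1$ has $i$ children with probability
\begin{equation}\label{eq:tinf}
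\tilde p_h(i)=p(i)\,\zeta_{h+1}^{\,i}/\zeta_h .
\end{equation}
This is the tree denoted $T^{(\lambda_c)}$ in \cite{ad}.

\section{Convergence of the conditioned trees}\label{sec:cv}

The following estimates are proved in Section~\ref{sec:anc}. Note that
the last three are uniform in the number of ancestors.

\begin{lem}\label{lem:local}\leavevmode
\begin{itemize}
\item[(i)] Let $k\ge1$. Then $c_nP_n^k(b)-Lw_k(b/c_n)\to0$ as
  $n\to\infty$, uniformly over the integers $b\equiv k\fa^n$ such that
  $b/c_n$ lies in a given compact subset of $(0,+\infty)$.
\item[(ii)] There is $A<\infty$ such that for all $n,k,b\ge0$:
\[
bP_n^k(b)\le A\,k s_0^{k-1}\,\re^{b/c_n}.
\]
\item[(iii)] If $\fb<\infty$, then for each $\lambda>0$ there is $B\ge1$
  such that for all $n,k,b\ge0$:
\[
bP_n^k(b)\le B^k\,\re^{-\lambda b/c_n}.
\]
\item[(iv)] For each $M\ge1$ there are $\gamma\in(0,1)$ and $j_0\ge1$
  such that for all $j\ge j_0$, $k\ge1$ and $b\equiv k\fa^j$ with
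  $kc_j\le b\le Mkc_j$:
\[
bP_j^k(b)\ge\gamma^k .
\]
\end{itemize}
\end{lem}

\subsection{The extinction case and the moderate regime}

\begin{prop}\label{prop:moderate}
Theorem~\ref{theo:main} holds in the extinction case and in the moderate
regime.
\end{prop}

\begin{proof}
If $a_n=0$, then $H_n(h,k)=f_{n-h}(0)^k/f_n(0)\to\fc^{k-1}$, in
agreement with \eqref{eq:t00}.

Assume $a_n/c_n\to\theta\in(0,+\infty)$. If $\P(Z_h=k)>0$, then
$a_n\equiv\fa^n\equiv k\fa^{n-h}$. Since $c_n/c_{n-h}\to\mu^h$,
Lemma~\ref{lem:local}(i) gives
$H_n(h,k)\to\mu^hw_k(\mu^h\theta)/w(\theta)$; both sides vanish if
$k=0$. So \eqref{eq:H} converges to \eqref{eq:tq}. Moreover
$a_nP_n(a_n)\to L\theta w(\theta)>0$, so Lemma~\ref{lem:local}(ii) gives
$H_n(h,k)\le Ck$ with $C$ independent of $n$ and $k$. As
$\E[Z_h]<\infty$, no mass is lost in the limit.
\end{proof}

\subsection{The high regime in the Harris case}

\begin{prop}\label{prop:harris}
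If $\fb<\infty$ and $a_n/c_n\to+\infty$, then $\tau_n$ converges in
distribution to the regular $\fb$-ary tree.
\end{prop}

We first compare one ancestor with $d$ ancestors.

\begin{lem}\label{lem:harris}
Assume $\fb<\infty$. There is an integer $D\ge1$ with the following
property. For each $d\ge D$ with $d\equiv1$ and each $\varepsilon>0$,
there is $K<\infty$ such that:
\[
P_n(b)\le\varepsilon P_n^d(b)\quad\text{whenever } b\ge Kc_n .
\]
\end{lem}

\begin{proof}
Take $\gamma$ and $j_0$ from Lemma~\ref{lem:local}(iv) with $M=\fb$.
Define $\lambda>0$ by $\re^{-\lambda}=\gamma p(\fb)/2$, and take $B$
from Lemma~\ref{lem:local}(iii). Choose $D$ such that $2^D\ge2B$ and
$Dc_{j_0}\ge\fb^{j_0}$.

Let $K>\max(d\fb,\fb^{j_0}/c_0)$ and $b\ge Kc_n$. We may assume
$P_n(b)>0$. Then $b\equiv\fa^n$ and $b\le\fb^n$, and so $n>j_0$. The
inequality $b\le d\,\fb^{n-j+1}c_j$ holds for $j=j_0$ and fails for
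$j=n$. Let $j\in[j_0,n)$ be the largest index for which it holds, and
set $N=\fb^{n-j}$. Then:
\[
dNc_j\le b\le\fb\,dNc_j\quad\text{and}\quad b\equiv dN\fa^j .
\]
In particular $N\ge K/(d\fb)$.

We apply \eqref{eq:markov} twice. For $d$ ancestors, we keep only the
term $k=dN$, which has weight
$p(\fb)^{d(N-1)/(\fb-1)}\ge p(\fb)^{dN}$. By Lemma~\ref{lem:local}(iv):
\[
bP_n^d(b)\ge\big(\gamma p(\fb)\big)^{dN}.
\]
For one ancestor, only the terms $k\le N$ occur. By
Lemma~\ref{lem:local}(iii):
\[
bP_n(b)\le B^N\re^{-\lambda dN}
=(2^{-d}B)^N\big(\gamma p(\fb)\big)^{dN}.
\]
Hence $P_n(b)\le2^{-N}P_n^d(b)$, and $2^{-N}\le\varepsilon$ if $K$ is
large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harris}]
Fix $h$, $\varepsilon>0$ and $1\le k\le\fb^h-D$ with $\P(Z_h=k)>0$. Then
$d=\fb^h-k+1$ satisfies $d\ge D$ and $d\equiv1$. If $k$ ancestors have
$a_n$ descendants, one of them has at least $a_n/k$. We replace this
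ancestor by $d$ ancestors. For $n$ large, Lemma~\ref{lem:harris} gives:
\[
P_{n-h}^k(a_n)
\le k\sum_{b\ge a_n/k}P_{n-h}(b)\,P_{n-h}^{k-1}(a_n-b)
\le k\varepsilon\,P_{n-h}^{\fb^h}(a_n).
\]
Thus $H_n(h,k)\le k\varepsilon H_n(h,\fb^h)\le
k\varepsilon/\P(Z_h=\fb^h)$ for $n$ large, so $H_n(h,k)\to0$. Summing
over the finitely many values of $k$, we get for every $h$:
\[
\P(z_h(\tau_n)\le\fb^h-D)\to0 .
\]
Now $z_h(\tau_n)<\fb^h$ implies
$z_{h+D}(\tau_n)\le\fb^{h+D}-\fb^D\le\fb^{h+D}-D$. Therefore
$\P(z_h(\tau_n)=\fb^h)\to1$ for every $h$, which is the claim.
\end{proof}

\subsection{The high regime in the geometric case}

\begin{prop}\label{prop:geom}
If $p$ is geometric and $a_n/c_n\to+\infty$, then $\tau_n$ converges in
distribution to $\tau^\infty$.
\end{prop}

\begin{proof}
The function $f_n$ is a homography with pole $\zeta_n$, so $P_n(b)$ is
proportional to $\zeta_n^{-b}$ for $b\ge1$. Fix $k\ge1$. Let $\bt$ be a
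finite tree of height at most $n$, whose root has $k$ children, and such
that $b=z_n(\bt)<a_n$. Let $\Pi$ be the product of the $p(k_u(\bt))$
over $u\in\bt$ with $1\le|u|<n$. Since $p(k+i)=\zeta_1^{-k}p(i)$ for
$i\ge1$, we have:
\[
\P(r_{n,k}(\tau_n)=\bt)
=\Pi\sum_{i\ge1}p(k+i)\frac{P_{n-1}^i(a_n-b)}{P_n(a_n)}
=\Pi\,\zeta_1^{-k}\,\frac{P_n(a_n-b)}{P_n(a_n)}
=\Pi\,\zeta_1^{-k}\zeta_n^{\,b}.
\]
The right-hand side equals $\P(r_{n,k}(\tau^\infty)=\bt)$, because the
product of the weights \eqref{eq:tinf} telescopes. So the total
variation distance between $r_{n,k}(\tau_n)$ and $r_{n,k}(\tau^\infty)$
is at most $\P(Y_n\ge a_n)$, where $Y_n=z_n(r_{n,k}(\tau^\infty))$.

By Lemma~\ref{lem:koenigs} below, $\zeta_h-1\asymp\mu^{-h}$ and
$c_n\asymp\mu^n$. The mean of $\tilde p_h$ is therefore
$\zeta_{h+1}f'(\zeta_{h+1})/\zeta_h=\mu+O(\mu^{-h})$. Hence
$\E[Y_n]=O(\mu^n)=o(a_n)$, and Markov's inequality gives
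$\P(Y_n\ge a_n)\to0$.
\end{proof}

\subsection{The low regime in the B\"ottcher case}

\begin{prop}\label{prop:bott}
If $\fa\ge2$ and $a_n/c_n\to0$, then $\tau_n$ converges in distribution
to the regular $\fa$-ary tree.
\end{prop}

The comparison now goes in the other direction.

\begin{lem}\label{lem:bott}
Assume $\fa\ge2$. There is an integer $D\ge1$ with the following
property. For each $\varepsilon>0$ there is $\delta>0$ such that, for
all $d\ge D$ with $d\equiv1$:
\[
P_n^d(b)\le\varepsilon P_n(b)\quad\text{whenever } b\le\delta c_n .
\]
\end{lem}

\begin{proof}
Take $\gamma$ and $j_0$ from Lemma~\ref{lem:local}(iv) with $M=\mu$. Fix
$\sigma\in(s_0,1)$ and $A'$ such that $Aks_0^{k-1}\le A'\sigma^k$ for
all $k$. Choose $D\ge c_{j_0}$ such that
$\re^\mu\sigma^D\le\gamma p(\fa)/2$.

Let $\delta<1$ and $b\le\delta c_n$. We may assume $P_n^d(b)>0$. Then
$b\equiv\fa^n$ and $b\ge D\fa^n\ge c_{j_0}\fa^n$, and so $n>j_0$. The
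inequality $b\ge\fa^{n-j}c_j$ holds for $j=j_0$ and fails for $j=n$. Let
$j\in[j_0,n)$ be the largest index for which it holds, and set
$N=\fa^{n-j}$. Then:
\[
Nc_j\le b\le\mu Nc_j\quad\text{and}\quad b\equiv N\fa^j .
\]
Since $\mu^{n-j}\ge c_n/c_j\ge c_n/b\ge1/\delta$, the integer $N$ is
large when $\delta$ is small.

In \eqref{eq:markov}, for one ancestor we keep only the term $k=N$,
which has weight at least $p(\fa)^N$. For $d$ ancestors, only the terms
$k\ge DN$ occur. By Lemma~\ref{lem:local}(iv) and (ii):
\[
bP_n(b)\ge\big(\gamma p(\fa)\big)^N
\quad\text{and}\quad
bP_n^d(b)\le A'\sigma^{DN}\re^{\mu N}.
\]
Hence $P_n^d(b)\le A'2^{-N}P_n(b)$, and $A'2^{-N}\le\varepsilon$ if
$\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bott}]
Fix $h$ and $\varepsilon>0$, and let $n$ be so large that
$a_n\le\delta c_{n-h}$. If $k\ge\fa^h+D$ and $\P(Z_h=k)>0$, then
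Lemma~\ref{lem:bott} applies to $d=k-\fa^h+1$ and gives:
\[
P_{n-h}^k(a_n)=\sum_{b\le a_n}P_{n-h}^d(b)\,P_{n-h}^{\fa^h-1}(a_n-b)
\le\varepsilon\,P_{n-h}^{\fa^h}(a_n).
\]
Thus $H_n(h,k)\le\varepsilon/\P(Z_h=\fa^h)$ for all such $k$. It follows
that $\P(z_h(\tau_n)\ge\fa^h+D)\to0$ for every $h$. Since
$z_h(\tau_n)>\fa^h$ implies $z_{h+D}(\tau_n)\ge\fa^{h+D}+D$, we get
$\P(z_h(\tau_n)=\fa^h)\to1$ for every $h$.
\end{proof}

\subsection{The low regime in the Schr\"oder case}

\begin{prop}\label{prop:schr}
If $\fa\le1$, $a_n>0$ and $a_n/c_n\to0$, then $\tau_n$ converges in
distribution to $\tau^0$.
\end{prop}

Let $S$ be the set of integers $b\ge1$ such that $P_j(b)>0$ for some
$j\ge1$. It contains every $a_n$.

\begin{lem}\label{lem:schr}
Assume $\fa\le1$. There are $\delta>0$ and $C<\infty$ such that, for all
$n$ and all $b\in S$ with $b\le\delta c_n$, we have $P_n(b)>0$ and:
\[
\max_{i\le b}\,iP_n(i)\le C\,bP_n(b).
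\]
\end{lem}

\begin{proof}
There is $\delta>0$ such that each $b\in S$ admits an index $j\ge1$
with:
\[
\delta c_j\le b\le c_j/\delta\quad\text{and}\quad bP_j(b)\ge\delta .
\]
Indeed, take $j_0$ from Lemma~\ref{lem:local}(iv) with $M=\mu$. If
$b\ge c_{j_0}$, choose $j$ with $c_j\le b<c_{j+1}$; the lemma applies
with $k=1$, since $b\equiv\fa=\fa^j$. For each of the finitely many
other $b\in S$, choose any $j\ge1$ with $P_j(b)>0$, and decrease
$\delta$ accordingly.

If $b\le\delta c_n$, then $m=n-j\ge0$. By \eqref{eq:markov} and
Lemma~\ref{lem:local}(ii):
\[
iP_n(i)\le A\,\re^{1/\delta}f_m'(s_0)\quad\text{for } i\le b.
\]
Letting all families but one die out gives
$P_j^k(b)\ge kp(0)^{k-1}P_j(b)$. So \eqref{eq:markov} also yields:
\[
bP_n(b)\ge\delta f_m'(p(0)).
\]
It remains to compare the two derivatives. We have
$f_m'(s)=\prod_{l<m}f'(f_l(s))$. The interval $[p(0),s_0]$ is stable
under $f$. As $\fa\le1$, the function $f'$ is positive on it, and thus
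$\log f'$ is Lipschitz there. Since $f'(\fc)<1$, both $f_l(s_0)$ and
$f_l(p(0))$ tend to $\fc$ geometrically fast. Hence
$f_m'(s_0)/f_m'(p(0))$ is bounded in $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:schr}]
Fix $h$. For $k\ge1$, the exchangeability of the $k$ families gives:
\[
a_nP_{n-h}^k(a_n)=k\sum_{i=1}^{a_n}iP_{n-h}(i)\,P_{n-h}^{k-1}(a_n-i).
\]
We isolate the term $i=a_n$ and bound the others by
Lemma~\ref{lem:schr}. As soon as $a_n\le\delta c_{n-h}$, we get for all
$k\ge1$:
\[
0\le\frac{P_{n-h}^k(a_n)}{P_{n-h}(a_n)}-kf_{n-h}(0)^{k-1}
\le Ck\,\P_{k-1}(0<Z_{n-h}\le a_n).
\]
The last probability tends to $0$, because a.s.\ either the process dies
out or $W>0$. So the ratio $P_{n-h}^k(a_n)/P_{n-h}(a_n)$ tends to
$k\fc^{k-1}$, and it is at most $(C+1)k$. By \eqref{eq:markov} and
dominated convergence:
\[
\frac{P_n(a_n)}{P_{n-h}(a_n)}\to
\sum_{k\ge1}\P(Z_h=k)\,k\fc^{k-1}=f_h'(\fc)=\fm^h>0 .
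\]
Dividing, we obtain $H_n(h,k)\to k\fc^{k-1}\fm^{-h}$, in agreement with
\eqref{eq:t0}.
\end{proof}

Propositions \ref{prop:moderate}, \ref{prop:harris}, \ref{prop:geom},
\ref{prop:bott} and \ref{prop:schr} cover all the cases of
Theorem~\ref{theo:main}.

\section{Ancillary results}\label{sec:anc}

We set $\varphi_n(z)=\E[\re^{zW_n}]=f_n(\re^{z/c_n})$. This is defined
for $\Re(z)\le0$, and for all complex $z$ when $\fb<\infty$.

\subsection{Preliminaries}

The first lemma is the usual Koenigs estimate at the fixed point $1$. It
is needed only in the high regime.

\begin{lem}\label{lem:koenigs}
Assume that $f$ has radius of convergence larger than $1$. If
$x_n\to1$, $x_n\ne1$ and $f(x_{n+1})=x_n$, then
$|x_n-1|\asymp\mu^{-n}$. In particular $c_n\asymp\mu^n$. If
$\fb<\infty$, then $\sup_n\varphi_n(\lambda)<\infty$ for all
$\lambda>0$.
\end{lem}

\begin{proof}
We have $(x_n-1)/(x_{n+1}-1)=\mu+O(|x_{n+1}-1|)$. So $x_n\to1$
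geometrically fast, the error terms are summable, and $\mu^n(x_n-1)$ has
a finite non-zero limit. Taking $x_n=s_n$ gives $c_n\asymp\mu^n$.

If $\fb<\infty$, define $x_n>1$ by $f_n(x_n)=2$. This sequence decreases
to $1$, so $\log(x_n)\asymp\mu^{-n}$. Hence there is $l$ such that
$\re^{\lambda/c_n}\le x_{n-l}$ for all $n\ge l$, and then
$\varphi_n(\lambda)\le f_l(2)$.
\end{proof}

\begin{lem}\label{lem:decay}
Let $\lambda=-1$, or let $\lambda>0$ and $\fb<\infty$. There are
$\beta>1$ and $C<\infty$ such that for all $n$ and $|t|\le\pi c_n/L$:
\[
|\varphi_n'(\lambda+\ri t)|\le C(1+|t|)^{-\beta}.
\]
\end{lem}

\begin{proof}
We have
$|\varphi_n'(\lambda+\ri t)|\le\varphi_n'(\lambda)\le\varphi_n(\lambda+1)$,
which is bounded in $n$. By symmetry, it is thus enough to consider
large positive $t$.

Set $t_0=\pi c_0/L$ and $J_j=[t_0,\min(\mu t_0,\pi c_j/L)]$. We claim
that there are $\rho,\varepsilon\in(0,1)$ such that:
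\begin{equation}\label{eq:rho}
|\varphi_j(\lambda x+\ri v)|\le\rho
\quad\text{for all } j\ge1,\ v\in J_j,\ x\in[0,\varepsilon].
\end{equation}
By the definition of $L$, we have $|f(\re^{\ri y})|<1$ for
$0<y\le\pi/L$. So $|\varphi_j(\ri v)|<1$ on $J_j$ for each $j\ge1$. As
$j\to\infty$, $\varphi_j(\ri v)$ converges uniformly on $[t_0,\mu t_0]$
to $\E[\re^{\ri vW}]$, whose modulus is less than $1$ because $W$ is not
lattice. This proves the claim for $x=0$. Changing $0$ into $x$ moves
$\varphi_j$ by at most $\E[|\re^{\lambda xW_j}-1|]$, which tends to $0$
with $x$, uniformly in $j$. For $\lambda=-1$ this follows from the
tightness of $(W_j)$; for $\lambda>0$ the expectation is at most
$x\varphi_j(\lambda)$, by convexity. This proves \eqref{eq:rho}.

Let $\mu t_0/\varepsilon\le t\le\pi c_n/L$, so that
$tc_0/c_n\le t_0<t$. Let $j\in[1,n]$ be the first index with
$tc_j/c_n>t_0$, and set $x=c_j/c_n$ and $m=n-j$. Then $xt\in J_j$, and
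consequently $x\le\varepsilon$ and $t\le t_0\mu^{m+1}$. We differentiate
the identity $\varphi_n(z)=f_m(\varphi_j(xz))$. Using \eqref{eq:rho} and
$\varphi_j(\lambda x)\ge f_j(s_n)=s_m$, we get:
\[
|\varphi_n'(\lambda+\ri t)|\le xf_m'(\rho)\,\varphi_j'(\lambda x)
\quad\text{and}\quad
\varphi_n'(\lambda)\ge xf_m'(s_m)\,\varphi_j'(\lambda x).
\]
Dividing one by the other gives:
\[
\frac{|\varphi_n'(\lambda+\ri t)|}{\varphi_n'(\lambda)}
\le\frac{f_m'(\rho)}{f_m'(s_m)}
=\prod_{l=0}^{m-1}\frac{f'(f_l(\rho))}{f'(s_{l+1})}.
\]
As $l\to\infty$, the factors tend to $\fm/\mu<1/\mu$. Choose $\beta>1$
with $\fm/\mu<\mu^{-\beta}$. The product is then at most
$C\mu^{-\beta m}$, and we conclude with $t\le t_0\mu^{m+1}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}

Let $\lambda$ be as in Lemma~\ref{lem:decay}. We may assume $k\ge1$ and
$b\equiv k\fa^n$, since otherwise $bP_n^k(b)=0$. Fourier inversion on
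the lattice $k\fa^n+L\mathbb Z$ gives:
\begin{equation}\label{eq:fourier}
bP_n^k(b)\,\re^{\lambda b/c_n}
=\frac{L}{2\pi}\int_\R g_n(t)\,\re^{-\ri tb/c_n}\,dt,
\end{equation}
where $g_n(t)=(\varphi_n^k)'(\lambda+\ri t)\ind_{\{|t|\le\pi c_n/L\}}$.
By Lemma~\ref{lem:decay}, with $C$ independent of $k$ and $n$:
\begin{equation}\label{eq:dom}
|g_n(t)|\le Ck\,\varphi_n(\lambda)^{k-1}(1+|t|)^{-\beta}.
\end{equation}

\medskip\noindent
\textit{Proof of (ii) and (iii).} Insert \eqref{eq:dom} in
\eqref{eq:fourier}. For (ii), take $\lambda=-1$ and note that
$\varphi_n(-1)=s_0$. For (iii), use
$\sup_n\varphi_n(\lambda)<\infty$ and $k\le2^k$.

\medskip\noindent
\textit{Proof of (i).} Take $\lambda=-1$. Then $g_n(t)$ converges to
$g(t)=\E_k[W\re^{(-1+\ri t)W}]$ for each $t$, and also in $L^1(\R)$ by
\eqref{eq:dom}. The function $g$ is the Fourier transform of
$y\re^{-y}w_k(y)\ind_{\{y>0\}}$, so the inversion formula holds at every
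$y>0$. Comparing it with \eqref{eq:fourier} at $y=b/c_n$, we get:
\[
y\re^{-y}\,\big|c_nP_n^k(b)-Lw_k(y)\big|
\le\frac{L}{2\pi}\,\|g_n-g\|_1\to0 .
\]

\medskip\noindent
\textit{Proof of (iv).} By (i) and the positivity of $w$, there are
$\kappa\in(0,1)$ and $j_0\ge1$, with $c_{j_0}\ge4L$, such that for
$j\ge j_0$:
\[
P_j(i)\ge\kappa/c_j
\quad\text{for all } i\equiv\fa^j\text{ in }[c_j/2,(M+1)c_j].
\]
We prescribe the total size $b_l$ of the first $l$ families. Set $b_0=0$
and $b_k=b$. For $0<l<k$, let $b_l$ be any integer congruent to $l\fa^j$
in $[lb/k,\,lb/k+c_j/2]$; there are at least $c_j/(4L)$ choices. Each
increment $b_l-b_{l-1}$ is congruent to $\fa^j$ and lies within $c_j/2$
of $b/k\in[c_j,Mc_j]$. Therefore:
\[
bP_j^k(b)\ge c_j\Big(\frac{c_j}{4L}\Big)^{k-1}
\Big(\frac{\kappa}{c_j}\Big)^k\ge\Big(\frac{\kappa}{4L}\Big)^k .
\]
This is (iv) with $\gamma=\kappa/(4L)$. \qed

\begin{thebibliography}{99}

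\bibitem{abd} R.~Abraham, A.~Bouaziz and J.-F.~Delmas.
Very fat geometric Galton-Watson trees.
\emph{ESAIM Probab. Stat.}, 24:294--314, 2020.

\bibitem{ad14} R.~Abraham and J.-F.~Delmas.
Local limits of conditioned Galton-Watson trees: the infinite spine case.
\emph{Electron. J. Probab.}, 19, no.~2, 2014.

\bibitem{ad} R.~Abraham and J.-F.~Delmas.
Asymptotic properties of expansive Galton-Watson trees.
\emph{Electron. J. Probab.}, 24, no.~15, 1--51, 2019. arXiv:1712.04650.

\bibitem{ah} S.~Asmussen and H.~Hering.
\emph{Branching Processes}. Birkh\"auser, 1983.

\bibitem{an} K.~B. Athreya and P.~E. Ney.
\emph{Branching Processes}. Springer, 1972.

\bibitem{bgms} N.~Berestycki, N.~Gantert, P.~M\"orters and N.~Sidorova.
Galton-Watson trees with vanishing martingale limit.
\emph{J. Stat. Phys.}, 155:737--762, 2014.

\bibitem{bb} J.~D. Biggins and N.~H. Bingham.
Large deviations in the supercritical branching process.
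\emph{Adv. in Appl. Probab.}, 25:757--772, 1993.

\bibitem{d} S.~Dubuc.
Probl\`emes relatifs \`a l'it\'eration de fonctions sugg\'er\'es par les
processus en cascade.
\emph{Ann. Inst. Fourier}, 21:171--251, 1971.

\bibitem{ds} S.~Dubuc and E.~Seneta.
The local limit theorem for the Galton-Watson process.
\emph{Ann. Probab.}, 4:490--496, 1976.

\bibitem{fo} P.~Flajolet and A.~M. Odlyzko.
Limit distributions for coefficients of iterates of polynomials with
applications to combinatorial enumerations.
\emph{Math. Proc. Cambridge Philos. Soc.}, 96:237--253, 1984.

\bibitem{fw07} K.~Fleischmann and V.~Wachtel.
Lower deviation probabilities for supercritical Galton-Watson processes.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 43:233--255, 2007.

\bibitem{fw09} K.~Fleischmann and V.~Wachtel.
On the left tail asymptotics for the limit law of supercritical
Galton-Watson processes in the B\"ottcher case.
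\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 45:201--225, 2009.

\bibitem{h} C.~C. Heyde.
Extension of a result of Seneta for the super-critical Galton-Watson
process. \emph{Ann. Math. Statist.}, 41:739--742, 1970.

\bibitem{j} S.~Janson.
Simply generated trees, conditioned Galton-Watson trees, random
allocations and condensation. \emph{Probab. Surv.}, 9:103--252, 2012.

\bibitem{k} H.~Kesten.
Subdiffusive behavior of random walk on a random cluster.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 22:425--487, 1986.

\bibitem{mo} P.~M\"orters and M.~Ortgiese.
Small value probabilities via the branching tree heuristic.
\emph{Bernoulli}, 14:277--299, 2008.

\bibitem{p} F.~Papangelou.
A lemma on the Galton-Watson process and some of its consequences.
\emph{Proc. Amer. Math. Soc.}, 19:1469--1479, 1968.

\bibitem{s} E.~Seneta.
On recent theorems concerning the supercritical Galton-Watson process.
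\emph{Ann. Math. Statist.}, 39:2098--2102, 1968.

\end{thebibliography}

\end{document}
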